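# Terminal Continuity of Minimal Supersolutions of Singular BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the minimal supersolution of a BSDE with a possibly infinite terminal condition converges to that terminal condition. A dual representation over discount factors gives necessary and sufficient conditions in a general filtration, both for convex absorption and for non-convex generators of power growth. For locally integrable path functionals with a closed singular set, we identify the exact growth of the generator that ensures continuity, with and without jumps.

**Keywords:** Convex Duality; Supersolutions of BSDEs; Singular Terminal Condition; Continuity Problem.

**AMS classification:** 60H10, 60G44, 93E20.

## 1 Introduction

A backward stochastic differential equation (BSDE) whose generator behaves like $-y^q$, $q>1$, can be solved on $[0,T)$ even when its terminal condition $\xi$ takes the value $+\infty$, as shown by Popier [18]. Through the work of Ankirchner et al. [2] and Kruse and Popier [14], such equations have become a standard tool in optimal liquidation, where $\{\xi=\infty\}$ is the event on which a position must be closed. The construction only yields a minimal supersolution $Y$, which satisfies $\liminf_{t\uparrow T}Y_t\ge\xi$. Deciding whether the limit exists and equals $\xi$ is known as the *continuity problem*. We solve it here by convex duality.

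So far the problem has been treated for special terminal conditions. Popier [18] proves continuity for $\xi=h(S_T)$, where $S$ is a diffusion, $\{h=\infty\}$ is closed and $\xi$ is locally integrable off this set. He needs either $q>3$, or ellipticity and further regularity. The extensions to jump diffusions by Popier [19] and to smooth path functionals by Marushkevych and Popier [16] also require $q$ to be large. Sezer et al. [21] and Ahmadi et al. [1] treat $\infty1_{\{\tau>T\}}$ and, for $q>2$, $\infty1_{\{\tau\le T\}}$, where $\tau$ is a suitable stopping time. Cacitti-Holland et al. [6] reach small exponents in a Markovian setting by Malliavin calculus, and show in [5] that continuity can fail for a Poisson process when $q\le2$. To our knowledge, no necessary and sufficient condition was available, even for the generator $-y^2$.

Our method comes from Drapeau et al. [8]. Building on [9, 10], they represent minimal supersolutions of convex BSDEs through discount factors and changes of measure, by truncation and monotone limits. They also show that a dual optimizer turns the supersolution into a solution. With a singular terminal condition we find that a dual optimizer always exists, but that its discount factor may vanish at $T$. The terminal condition is attained where the discount factor stays positive, and $Y$ explodes elsewhere.

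This gives a criterion for continuity when the absorption is convex. Without convexity, we show that $Y_{T-}$ always exists and is either $\xi$ or $\infty$. For generators of order $q$ the criterion no longer involves the generator: $\{\xi=\infty\}$ must be the zero set of a random variable $\zeta$ with an explicit martingale smoothness and with $E[\xi|\zeta|^{q/(q-1)}]<\infty$. This smoothness is of the type studied by Geiss and Toivola [11], and for $q=2$ it is the reachability condition of Bank et al. [4]. It plays the role that Bessel capacities have in the theory of initial traces, see Marcus and Véron [15] and Gkikas and Véron [12].

We then turn to path dependent terminal conditions with a closed singular set. For Hölder continuous processes with finite moments, continuity holds for every $q>1$, with no Markov property, ellipticity or smoothness. For a general absorption $\psi$ and semimartingales with bounded characteristics, the exact condition is $\int^\infty (y\psi(y))^{-1/2}dy<\infty$ in the continuous case and $\int^\infty y/\psi(y)\,dy<\infty$ with jumps. The former is the Keller–Osserman condition, whose role for the heat equation is known, see Nguyen Phuoc and Véron [17]. Throughout, the horizon is deterministic and the solutions are nonnegative. The filtration may have jumps, but unlike in [1, 14, 19] the generator does not depend on the jump integrand.

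Section 2 fixes the setting. The dual representation and the criteria are proved in Section 3, and Section 4 treats path dependent terminal conditions. Two auxiliary proofs are given in the appendix.

## 2 Minimal Supersolutions with Singular Terminal Condition

Let $T>0$ and let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},P)$ satisfy the usual conditions and carry a $d$-dimensional Brownian motion $W$, where $d=0$ is allowed. We write $E_t$ for the conditional expectation and take càdlàg versions of martingales. We assume $\mathcal F=\mathcal F_T=\mathcal F_{T-}$, so that $E_t[X]\to X$ as $t\uparrow T$ for integrable $X$. Without this assumption, continuity already fails for some bounded terminal conditions. Relations between random variables or events hold almost surely, and $0\cdot\infty=0$.

We consider the sets

$$
\begin{aligned}
\mathcal I&:=\Big\{\gamma\ge0:\ \gamma\text{ is progressive and }E\int_0^T\gamma_s\,ds<\infty\Big\},\\
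\mathcal T&:=\{\tau:\ \tau\text{ is a stopping time with values in }[0,T)\cup\{\infty\}\},\\
\mathcal D&:=\{D\ge0:\ D\text{ is adapted, nonincreasing, absolutely continuous and }D_0=1\}.
\end{aligned}
$$

The *rate* of a discount factor $D\in\mathcal D$ is $\beta:=-1_{\{D>0\}}\dot D/D$, so that $\dot D=-\beta D$.

For a càdlàg adapted process $U$, we write $dU\succeq a\,dt$ if $U-U_0-\int a\,ds$ is the sum of a local martingale and a nondecreasing process. We define $\preceq$ symmetrically. If $dU\succeq0$ and $U$ is of class (D), then $U$ is a submartingale. If $dU\preceq0$, $U_0\in L^1$ and $U$ is bounded below by an integrable random variable, then $U$ is a supermartingale. The Meyer–Tanaka formula [20, Chapter IV] gives, for every constant $L$,

$$
dU\preceq a\,dt\quad\Longrightarrow\quad d(U\wedge L)\preceq 1_{\{U\le L\}}\,a\,dt.\tag{2.1}
$$

A terminal condition is a random variable $\xi$ with values in $[0,\infty]$. A generator is a progressively measurable function $g:\Omega\times[0,T]\times\mathbb R_+\times\mathbb R^d\to\mathbb R$. We suppose given an increasing sequence of nonnegative càdlàg processes $Y^n$ of class (D) which solve

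$$
Y^n_t=\xi\wedge n+\int_t^Tg_s(Y^n_s,Z^n_s)\,ds-\int_t^TZ^n_s\,dW_s-(M^n_T-M^n_t),\tag{2.2}
$$

where $M^n$ is a local martingale with $[M^n,W]=0$. We call

$$Y:=\sup_nY^n$$

the *minimal supersolution*. This is the standard construction. For the existence of $(Y^n)$ and the minimality of $Y$ when $g$ is monotone in $y$ and Lipschitz in $z$, see [14, 18]. For existence in a general filtration when $g$ does not depend on $z$, see [13]. We use only the properties just listed. Since $Y_T=\xi$, the continuity problem asks whether $Y_{T-}=\xi$.

An *absorption* is a progressively measurable function $\psi:\Omega\times[0,T]\times\mathbb R_+\to\mathbb R_+$ which is convex in $y$ and satisfies $\psi_t(0)=0$. Its conjugate

$$\psi^*_t(\beta):=\sup_{y\ge0}\{\beta y-\psi_t(y)\},\qquad\beta\ge0,$$

is nondecreasing, lower semicontinuous and zero at the origin. We put

$$
\alpha(D):=E\int_0^TD_s\psi^*_s(\beta_s)\,ds,\qquad
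\mathcal D(\xi):=\{D\in\mathcal D:\ E[D_T\xi]+\alpha(D)<\infty\}.
$$

Given an absorption $\psi$ and a continuous integrable function $\rho:\mathbb R_+\to\mathbb R_+$, we use the following conditions.

- **(Dom)** There is $\gamma\in\mathcal I$ with $g_t(y,z)\le\gamma_t-\psi_t(y)+\frac12\rho(y)|z|^2$.
- **(Loc)** For every $k$ there is $\kappa^k\in\mathcal I$ with $g_t(y,z)\ge-\kappa^k_t-\frac12\rho(y)|z|^2$ for $y\le k$.
- **(Fin)** For every $t<T$ there is $D\in\mathcal D$ with $D_t=1$, $D_T=0$ and $\alpha(D)<\infty$.

We always take $q>1$ and $p:=q/(q-1)$. Two types of absorption are of particular interest. Each comes with a cost $\pi(\tau)$, defined for $\tau\in\mathcal T$, with $\pi(\infty):=0$.

- **(Osg)** $\psi$ depends only on $y$, is positive on $(0,\infty)$, and $\int_1^\infty dy/\psi(y)<\infty$. We define $\Theta$ by $\int_{\Theta(s)}^\infty dy/\psi(y)=s$ for $s>0$, and put $\pi(\tau):=\Theta(T-\tau)$.
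- **(Pow)** $\psi_t(y)=(p-1)\eta_t^{1-q}y^q$ for a strictly positive $\eta\in\mathcal I$. Then $\psi_t^*(\beta)=\eta_t(\beta/p)^p$, and we put $\pi(\tau):=(T-\tau)^{-p}\int_\tau^T\eta_s\,ds$.

**Remark 2.1.** The quadratic term accommodates Lipschitz dependence on $z$. Suppose that $g(\cdot,0)$ satisfies (Dom) and (Loc), and that $|g(y,z)-g(y,0)|\le\mu|z|$. By the inequality

$$\mu|z|\le\tfrac12\rho(y)|z|^2+\frac{\mu^2}{2\rho(y)},$$

$g$ satisfies both conditions with $\psi/2$ in place of $\psi$ in the following two cases.

- Under (Osg), take $\rho=\mu^2/(1+\psi)$.
- Under (Pow) with $\eta^\ell\in\mathcal I$ for some $\ell>1$, take $\rho(y)=(1+y)^{-a}$, where $a\in(1,q)$ satisfies $a(q-1)/(q-a)\le\ell$. Young's inequality gives $y^a\le\varepsilon\psi_t(y)+C_\varepsilon\eta_t^{a(q-1)/(q-a)}$.

The factor $1/2$ has no effect on the hypotheses of Theorems 3.6 and 4.2.

**Lemma 2.2.** *Assume (Osg) or (Pow), and let $\tau\in\mathcal T$. There is $D\in\mathcal D$ with $D_t=1$ for $t\le\tau$, $D_T=1_{\{\tau=\infty\}}$ and $\alpha(D)\le E[\pi(\tau)]$. In particular, (Fin) holds.*

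*Proof.* See Appendix A. ∎

We remove the quadratic term by a change of variable, as in Bahlali et al. [3]. Put

$$
H(y):=\int_0^ye^{-\int_x^\infty\rho}\,dx,\qquad F(y):=\int_0^ye^{\int_x^\infty\rho}\,dx,\qquad R:=e^{\int_0^\infty\rho}.
$$

Then $1/R\le H'\le1\le F'\le R$, and both functions are the identity when $\rho=0$.

**Proposition 2.3.** *Let $g$ satisfy (Dom) and (Loc). Then*

$$dH(Y^n)\succeq\big(\psi(H(Y^n))-\gamma\big)\,dt,\tag{2.3}$$

$$dF(Y^n)\preceq-F'(Y^n)\big(g(Y^n,Z^n)+\tfrac12\rho(Y^n)|Z^n|^2\big)\,dt.\tag{2.4}$$

*Moreover, $Y$ is càdlàg on $[0,T]$ with values in $[0,\infty]$, and $Y_{T-}\ge\xi$.*

*Proof.* See Appendix A. ∎

## 3 Dual Representation and Continuity

### 3.1 The Convex Case

One half of the duality holds for every generator dominated by an absorption.

**Proposition 3.1.** *Let $g$ satisfy (Dom) and (Loc), and let $D\in\mathcal D(\xi)$ have rate $\beta$. Then*

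$$
D_tH(Y_t)\le E_t\Big[D_TH(\xi)+\int_t^TD_s\big(\gamma_s+\psi_s^*(\beta_s)\big)\,ds\Big],\qquad t\in[0,T],\tag{3.1}
$$

*and $Y_{T-}=\xi<\infty$ on $\{D_T>0\}$. Under (Fin), we have $Y_t\in L^1$ and $\sup_{s\le t}Y_s<\infty$ for every $t<T$.*

*Proof.* Let $U=H(Y^n)$. By (2.3) and the product rule,

$$d(DU)\succeq D\big(\psi(U)-\beta U-\gamma\big)\,dt,$$

and $\psi(U)-\beta U\ge-\psi^*(\beta)$. The process $DU+\int D(\gamma+\psi^*(\beta))\,ds$ is of class (D), and is therefore a submartingale. This gives (3.1) with $Y^n$ in place of $Y$, for all $t$ simultaneously by right continuity. We then take the supremum over $n$.

The right-hand side of (3.1) tends to $D_TH(\xi)$ as $t\uparrow T$. Hence $Y_{T-}\le\xi<\infty$ on $\{D_T>0\}$, and Proposition 2.3 gives equality.

Finally, the discount factor in (Fin) belongs to $\mathcal D(\xi)$. For this factor, (3.1) bounds $Y$ on $[0,t]$ by a martingale. ∎

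For the other half, we pass to the limit in the optimal discount factors of the truncated equations. A prime on an absorption denotes its left derivative, set to $0$ at $y=0$.

**Lemma 3.2.** *Let $\bar\gamma\in\mathcal I$, and let $\bar\psi$ be an absorption with $\bar\psi(k)\in\mathcal I$ for all $k$. Let $(U^n)$ be an increasing sequence of nonnegative processes with*

$$dU^n\preceq(\bar\psi(U^n)-\bar\gamma)\,dt.$$

*Assume that $U:=\sup_nU^n$ satisfies $U_0\in L^1$ and $\sup_{s\le t}U_s<\infty$ for $t<T$. Put $\bar\beta:=\bar\psi'(U)$ and $\bar D_{t,s}:=\exp(-\int_t^s\bar\beta_u\,du)$. Then $\bar D:=\bar D_{0,\cdot}$ belongs to $\mathcal D$, we have $\bar D_T>0$ on $\{\sup_{t<T}U_t<\infty\}$, and*

$$
U_t\ge E_t\Big[\bar D_{t,T}U_T+\int_t^T\bar D_{t,s}\big(\bar\gamma_s+\bar\psi^*_s(\bar\beta_s)\big)\,ds\Big],\qquad t<T.\tag{3.2}
$$

*Proof.* By convexity, $\bar\psi'(y)\le\bar\psi(k+1)$ for $y\le k$. Thus $\bar\beta$ is integrable on $[0,t]$ for $t<T$, and on $[0,T)$ wherever $U$ is bounded. This proves the claims on $\bar D$.

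Put $\beta^n:=\bar\psi'(U^n)$ and $D^n:=\exp(-\int\beta^n\,ds)$. Since $\beta^nU^n-\bar\psi(U^n)=\bar\psi^*(\beta^n)$, the nonnegative process

$$D^nU^n+\int D^n\big(\bar\gamma+\bar\psi^*(\beta^n)\big)\,ds$$

is a supermartingale. As $\beta^n\le\bar\beta$, we have $D^n_s/D^n_t\ge\bar D_{t,s}$ for $s\ge t$. Therefore

$$
U_t\ge U^n_t\ge E_t\Big[\bar D_{t,T}U^n_T+\int_t^T\bar D_{t,s}\big(\bar\gamma_s+\bar\psi^*_s(\beta^n_s)\big)\,ds\Big].
$$

The functions $\bar\psi'$ and $\bar\psi^*$ are nondecreasing and left continuous, so $\bar\psi^*(\beta^n)\uparrow\bar\psi^*(\bar\beta)$. Monotone convergence gives (3.2). ∎

**Theorem 3.3.** *Let $g_t(y)=\gamma_t-\psi_t(y)$, where $\gamma\in\mathcal I$ and $\psi$ is an absorption satisfying (Fin) and $\psi(k)\in\mathcal I$ for all $k$. Then, for $t<T$,*

$$
Y_t=\operatorname*{ess\,inf}_{D\in\mathcal D(\xi),\ D_t=1}E_t\Big[D_T\xi+\int_t^TD_s\big(\gamma_s+\psi_s^*(\beta_s)\big)\,ds\Big],\tag{3.3}
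$$

*and the infimum is attained. The discount factor $\bar D=\exp(-\int\psi'(Y)\,ds)$ belongs to $\mathcal D(\xi)$, and*

$$
Y_{T-}=\xi<\infty\ \text{ on }\{\bar D_T>0\},\qquad Y_{T-}=\infty\ \text{ on }\{\bar D_T=0\}.\tag{3.4}
$$

*Consequently, $Y_{T-}=\xi$ if and only if there is $D\in\mathcal D(\xi)$ with $\{D_T>0\}=\{\xi<\infty\}$.*

*Proof.* *First inequality:* Conditions (Dom) and (Loc) hold with $\rho=0$, so "$\le$" in (3.3) follows from (3.1).

*Second inequality:* Apply Lemma 3.2 to $U^n=Y^n$. Since $Y_t\in L^1$, inequality (3.2) shows that $s\mapsto\bar D_{t,s\vee t}$ belongs to $\mathcal D(\xi)$ and that its conditional cost is at most $Y_t$.

*Terminal behaviour:* The first part of (3.4) is Proposition 3.1. On $\{Y_{T-}<\infty\}$ the path of $Y$ is bounded, so $\bar D_T>0$ there. This gives the second part.

If $Y_{T-}=\xi$, then (3.4) shows that $\{\bar D_T>0\}=\{\xi<\infty\}$. Conversely, suppose that a discount factor as in the statement exists. Then $Y_{T-}=\xi$ on $\{\xi<\infty\}$ by Proposition 3.1, and on $\{\xi=\infty\}$ by Proposition 2.3. ∎

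**Example 3.4.** Under (Pow) with $\eta^{1-q}\in\mathcal I$, the substitution $D=X^p$ turns the cost in (3.3) into

$$\xi X_T^p+\int_t^T\big(\eta_s|\dot X_s|^p+\gamma_sX_s^p\big)\,ds.$$

In this case (3.3) is the liquidation problem of [2, 14]. By (3.4), continuity means that the optimal position is closed only on the event where this is required.

### 3.2 The Extension to Non-Convex Generators

The alternative in (3.4) does not depend on convexity.

**Theorem 3.5.** *Under (Dom), (Loc) and (Fin), the limit $Y_{T-}$ exists and belongs to $\{\xi,\infty\}$.*

*Proof.* Fix $k$ and put $\tau:=\inf\{t<T:Y_t>k\}\wedge T$. Before $\tau$ we have $Y^n\le k$. Thus (2.4) and (Loc) give

$$E[F(Y^n_\tau)]\le E[F(Y_0)]+R\,E\int_0^T\kappa^k_s\,ds,$$

so that $Y_\tau\in L^1$. By (2.3), $H(Y^n)+\int\gamma\,ds$ is a submartingale. Letting $n\to\infty$, we obtain

$$H(Y_t)\le E_t\Big[H(Y_\tau)+\int_t^T\gamma_s\,ds\Big]\quad\text{on }\{t<\tau\}.$$

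As $t\uparrow T$, this yields $Y_{T-}\le Y_\tau=\xi$ on $\{\tau=T\}$. By the last assertion of Proposition 3.1, these events exhaust $\{Y_{T-}<\infty\}$ as $k\to\infty$. The reverse inequality is in Proposition 2.3. ∎

For generators of power growth, the discount factors can be eliminated. For $\zeta\in L^p$ define

$$
[\zeta]_p^p:=\int_0^T\frac{E\,|\zeta-E_t[\zeta]|^p}{(T-t)^p}\,dt,
$$

and let

$$
\mathcal B(\xi):=\{\zeta\in L^p:\ [\zeta]_p<\infty\text{ and }E[\xi|\zeta|^p]<\infty\}.
$$

We also need the following stronger form of (Loc).

- **(Low)** There is $C>0$ with $g_t(y,z)\ge-C(1+y^q)-\frac12\rho(y)|z|^2$.

**Theorem 3.6.** *Let $g$ satisfy (Loc), and (Dom) with $\psi(y)=cy^q$ for some $c>0$.*

*(i) For every $\zeta\in\mathcal B(\xi)$, we have $Y_{T-}=\xi$ on $\{\zeta\ne0\}$.*

*(ii) Under (Low), there is $\zeta\in\mathcal B(\xi)$ with $\{\zeta\neq0\}=\{Y_{T-}<\infty\}$.*

*In particular, under (Low),*

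$$
\lim_{t\uparrow T}Y_t=\xi\quad\Longleftrightarrow\quad\{\xi=\infty\}=\{\zeta=0\}\ \text{ for some }\zeta\in\mathcal B(\xi).
$$

*Proof.* Here $\psi^*(\beta)$ is a multiple of $\beta^p$. Hence, for $X\in\mathcal D$, the penalty $\alpha(X^p)$ is a multiple of $E\int_0^T|\dot X_s|^p\,ds$.

*Sufficiency:* Let $\zeta\in\mathcal B(\xi)$, $t_j:=T(1-2^{-j})$ and $\zeta_j:=E_{t_j}[\zeta]$. For $t\le t_{j-1}$,

$$\zeta_j-\zeta_{j-1}=(E_{t_j}-E_{t_{j-1}})\big[\zeta-E_t[\zeta]\big],$$

so $\|\zeta_j-\zeta_{j-1}\|_p\le2\|\zeta-E_t[\zeta]\|_p$. Integrating the $p$-th power against $(T-t)^{-p}$ over $[t_{j-2},t_{j-1}]$ and summing, we get

$$
\sum_{j\ge2}2^{j(p-1)}E|\zeta_j-\zeta_{j-1}|^p<\infty.\tag{3.5}
$$

Fix $J\ge1$. Put $x_{J-1}:=1$ and $x_j:=\min\{1,|\zeta_J|,\dots,|\zeta_j|\}$ for $j\ge J$. Let $X=1$ on $[0,t_J]$, and let $X$ move linearly from $x_{j-1}$ to $x_j$ on $[t_j,t_{j+1}]$ for $j\ge J$. Since $x_j$ is $\mathcal F_{t_j}$-measurable, $X\in\mathcal D$, with $X_T=\lim_jx_j\le|\zeta|$.

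For $j>J$ we have $0\le x_{j-1}-x_j\le|\zeta_j-\zeta_{j-1}|$. Hence (3.5) gives $E\int_0^T|\dot X_s|^pds<\infty$, and so $X^p\in\mathcal D(\xi)$. Proposition 3.1 yields $Y_{T-}=\xi$ on $\{\inf_{j\ge J}|\zeta_j|>0\}$. Since $\zeta_j\to\zeta$, these events increase to $\{\zeta\ne0\}$. This proves (i).

*Necessity:* Put $U^n:=1+F(Y^n)\ge1+Y^n$. By (2.4) and (Low),

$$dU^n\preceq RC\,(U^n)^q\,dt.$$

Lemma 2.2 and Proposition 3.1 allow us to apply Lemma 3.2 with $\bar\psi(y)=RCy^q$ and $\bar\gamma=0$. The process $X:=\exp(-\int\bar\beta\,ds/p)$ then satisfies

$$
E\Big[\xi X_T^p+\int_0^T|\dot X_s|^p\,ds\Big]<\infty,\qquad X_T>0\ \text{ on }\{Y_{T-}<\infty\}.
$$

Let $\zeta:=X_T$. Since $X_t$ is $\mathcal F_t$-measurable, $\|\zeta-E_t[\zeta]\|_p\le2\|X_T-X_t\|_p$. Hardy's inequality gives

$$
[\zeta]_p^p\le2^pE\int_0^T\Big(\frac1{T-t}\int_t^T|\dot X_s|\,ds\Big)^pdt\le(2q)^p\,E\int_0^T|\dot X_s|^p\,ds<\infty.
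$$

Thus $\zeta\in\mathcal B(\xi)$ and $\{Y_{T-}<\infty\}\subseteq\{\zeta\ne0\}$. The reverse inclusion follows from (i), which proves (ii). The final equivalence follows from (i), (ii) and $Y_{T-}\ge\xi$. ∎

In particular, all generators satisfying these upper and lower bounds with the same $q$ have the same terminal limit $Y_{T-}$.

**Corollary 3.7.** *Let $q>2$ and let $g$ be as in Theorem 3.6 (i). Let $V$ be a square integrable random vector with $\|V-E_t[V]\|_2\le C\sqrt{T-t}$. Suppose that $\{\xi<\infty\}=\{V\in O\}$ for an open set $O$, and that $E[\xi1_K(V)]<\infty$ for every compact $K\subset O$. Then $Y_{T-}=\xi$.*

*Proof.* Let $\zeta=f(V)$, where $f$ is Lipschitz with compact support in $O$. Since $p<2$,

$$\|\zeta-E_t[\zeta]\|_p\le\|f(V)-f(E_t[V])\|_2\le C'\sqrt{T-t},$$

and therefore $\zeta\in\mathcal B(\xi)$. Countably many sets $\{f\ne0\}$ cover $O$. ∎

This applies to the terminal value of any jump diffusion under the usual $L^2$ linear growth condition. No relation between the jumps and the singular set is needed.

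**Remark 3.8.** For $\zeta=f(W_T)\in L^2$, the chaos expansion gives $E|\zeta-E_t[\zeta]|^2\ge(1-t/T)\operatorname{Var}\zeta$. When $q\le2$, it follows that $[\zeta]_p=\infty$ unless $\zeta$ is constant. In this range the criterion needs path dependent test variables even for Markovian data. The next section constructs the corresponding discount factors.

## 4 Path Dependent Terminal Conditions

Let $S$ be an adapted càdlàg process in $\mathbb R^m$. We regard it as a random element of the Skorokhod space on $[0,T]$, whose metric is dominated by the uniform distance. We call $\xi$ *regular with respect to $S$* if there is an open set $O$ of paths such that

- $\{\xi<\infty\}=\{S\in O\}$;
- each point of $O$ has an open neighbourhood $O'$ with $E[\xi1_{\{S\in O'\}}]<\infty$.

This covers every upper semicontinuous functional of $S$, as well as the terminal conditions $h(S_T)$ of [18]. It also covers $\infty1_{\{\tau\le T\}}$ when $\tau$ is the exit time of a continuous process $S$ from an arbitrary open set.

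In [1, 21], $Y$ is bounded by the expected cost incurred at the time $\tau$ which defines $\xi$. For small $q$ this expectation is infinite. We instead start discounting earlier, as soon as $S$ oscillates unusually fast.

**Lemma 4.1.** *Let $g$ satisfy (Dom) and (Loc), with $\psi$ of type (Osg) or (Pow). Assume that for every $\varepsilon\in(0,1/4)$ there are $t_0<T$ and $\sigma\in\mathcal T$ with $\sigma\ge t_0$ such that*

$$
P(\sigma<T)\le\varepsilon,\qquad E[\pi(\sigma)]<\infty,\qquad\sup_{t\in[t_0,T]}|S_t-S_{t_0}|\le\varepsilon\ \text{ on }\{\sigma=\infty\}.\tag{4.1}
$$

*Then $Y_{T-}=\xi$ for every $\xi$ which is regular with respect to $S$.*

*Proof.* The Skorokhod space is separable. It therefore suffices to prove $Y_{T-}=\xi$ on $\{S\in O'\}$ for one open set $O'$ with $E[\xi1_{\{S\in O'\}}]<\infty$.

Let $\Lambda$ be the distance to the complement of $O'$, truncated at $1$. It is $1$-Lipschitz for the uniform distance. Given $\varepsilon$, put $\tau:=t_0$ on $\{\Lambda(S_{\cdot\wedge t_0})\le\varepsilon\}$ and $\tau:=\sigma$ elsewhere. Then $\tau\in\mathcal T$, $E[\pi(\tau)]<\infty$, and

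$$
\{\Lambda(S)>2\varepsilon\}\cap\{\sigma=\infty\}\ \subseteq\ \{\tau=\infty\}\ \subseteq\ \{S\in O'\}.
$$

By the second inclusion, the discount factor of Lemma 2.2 belongs to $\mathcal D(\xi)$. By the first inclusion and Proposition 3.1,

$$P\big(\Lambda(S)>2\varepsilon,\ Y_{T-}\ne\xi\big)\le\varepsilon.$$

Let $\varepsilon\to0$. ∎

A semimartingale has *bounded characteristics* if its characteristics, relative to the truncation $h1_{\{|h|\le1\}}$, have densities $(b_t,c_t,\nu_t)$ with respect to $dt$ such that, for a constant $K$,

$$|b_t|+\operatorname{tr}c_t+\int(1\wedge|h|^2)\,\nu_t(dh)\le K.$$

Under (Osg), we write $\phi(y):=\psi(y)/y$, which is nondecreasing, and consider the conditions

$$\int_1^\infty\frac{dy}{\sqrt{y\psi(y)}}<\infty,\tag{4.2}$$

$$\int_1^\infty\frac{y\,dy}{\psi(y)}<\infty.\tag{4.3}$$

**Theorem 4.2.** *Let $g$ satisfy (Dom) and (Loc), and let $\xi$ be regular with respect to $S$. Then $\lim_{t\uparrow T}Y_t=\xi$ in each of the following cases.*

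*(i) Condition (Pow) holds, with any $q>1$ and with $\int_0^T\eta_s\,ds\in L^\ell$ for some $\ell>1$. For some $\theta>0$, the $\theta$-Hölder constant of $S$ has finite moments of all orders.*

*(ii) Conditions (Osg) and (4.2) hold, and $S$ is a continuous semimartingale with bounded characteristics.*

*(iii) Conditions (Osg) and (4.3) hold, and $S$ is a semimartingale with bounded characteristics.*

Case (i) includes degenerate and path dependent SDEs with deterministic initial value and coefficients of linear growth. It also includes non-semimartingales such as fractional Brownian motion.

*Proof.* We verify (4.1). In the first two cases we choose times $t_j\uparrow T$ and a summable sequence $(\varepsilon_j)$ such that the events

$$B_j:=\Big\{\sup_{t\in[t_j,t_{j+1}]}|S_t-S_{t_j}|>\varepsilon_j\Big\}\in\mathcal F_{t_{j+1}}$$

satisfy

$$\sum_jE\big[(1+\pi(t_{j+1}))1_{B_j}\big]<\infty.\tag{4.4}$$

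Let $\sigma:=t_{j+1}$ for the first $j\ge J$ such that $B_j$ occurs, and $\sigma:=\infty$ if there is none. Since $S$ is continuous, (4.1) then holds with starting time $t_J$ when $J$ is large.

*Case (i):* Take $t_j:=T(1-2^{-j})$ and $\varepsilon_j:=2^{-j\theta/2}$. On $B_j$ the Hölder constant exceeds $T^{-\theta}2^{j\theta/2}$. Thus $P(B_j)=O(2^{-jr})$ for every $r$. By Hölder's inequality,

$$E[\pi(t_{j+1})1_{B_j}]\le C\,2^{jp}P(B_j)^{1-1/\ell},$$

and (4.4) follows.

*Case (ii):* Let $L_j:=\exp(2^j)$. For large $j$, define $t_j$ by $\Theta(T-t_j)=L_j$. Then

$$\delta_j:=t_{j+1}-t_j=\int_{L_j}^{L_{j+1}}\frac{dy}{y\phi(y)}\le\frac{2^j}{\phi(L_j)}.$$

Put $\varepsilon_j:=K\delta_j+(6mK2^j\delta_j)^{1/2}$. This sequence is summable by (4.2), because

$$
(2^j\delta_j)^{1/2}\le\frac{2^j}{\sqrt{\phi(L_j)}}\le2\int_{L_{j-1}}^{L_j}\frac{dy}{\sqrt{y\psi(y)}}.
$$

The exponential inequality for continuous local martingales, applied to each coordinate, gives

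$$P(B_j)\le2m\exp(-3\cdot2^j)=2mL_j^{-3}.$$

Since $\pi(t_{j+1})=L_j^2$, we obtain (4.4).

*Case (iii):* By (4.3),

$$I(s):=\int_0^s\Theta(u)\,du=\int_{\Theta(s)}^\infty\frac{y\,dy}{\psi(y)}<\infty.$$

For a constant $A$ chosen below, put

$$a(s):=\big(AI(s)/\Theta(s)\big)^{1/2},\qquad r(x):=\varepsilon^2-|x|^2,$$

and

$$\sigma:=\inf\{t\in[t_0,T):\ r(S_t-S_{t_0})\le a(T-t)\},\qquad\inf\emptyset:=\infty.$$

We have $a(s)\to0$ as $s\to0$, and $S$ has a left limit at $T$. Hence $P(\sigma<T)\le\varepsilon$ for $t_0$ close to $T$. The last property in (4.1) holds because $S_T=S_{T-}$. It remains to bound $E[\pi(\sigma)]$.

Let $\chi$ be smooth and nonincreasing, with $\chi=5$ on $(-\infty,0]$ and $\chi(w)=w^{-2}$ for $w\ge1/2$. Writing $s=T-t$, set

$$v(t,x):=\Theta(s)\,\chi\big(r(x)/a(s)\big).$$

Let $\mathcal L_t$ be the integro-differential operator associated with $(b_t,c_t,\nu_t)$. Splitting the jumps at a size $\lambda\in(0,1]$ shows that, for bounded $f\ge0$ of class $C^2$,

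$$
\mathcal L_tf(x)\le C\Big(\sup_{|x'-x|\le\lambda}|\nabla^2f(x')|+\frac{|\nabla f(x)|}{\lambda}+\frac{\sup f}{\lambda^2}\Big),
$$

where $C$ depends only on $K$ and $m$.

Suppose that $r(x)\ge a(s)$, and take $\lambda=r(x)/2$. On the ball of radius $\lambda$ around $x$ we have $|\nabla r|\le1$, and hence $r\ge r(x)/2$ and $v=AI(s)/r^2$. Moreover, $AI(s)\le r(x)^2\Theta(s)$ and $v\le5\Theta(s)$. It follows that

$$
\mathcal L_tv(t,x)\le C_1\frac{\Theta(s)}{r(x)^2},\qquad\partial_tv(t,x)=-A\frac{\Theta(s)}{r(x)^2},
$$

with $C_1$ independent of $A$. Choose $A=C_1$. By Itô's formula, $v(t,S_t-S_{t_0})$ stopped at $\sigma$ is a nonnegative supermartingale on $[t_0,T)$. On $\{\sigma<T\}$ its value at $\sigma$ is at least $\Theta(T-\sigma)$. Fatou's lemma gives $E[\pi(\sigma)]\le v(t_0,0)<\infty$. ∎

For the rest of the section, let $g=-\psi$ with $\psi$ of type (Osg). Assume that $d=1$ and that the filtration also carries a Poisson process $N$ of rate one. Since $\psi(y)\le\phi(L)y$ for $y\le L$, (2.1) shows that $e^{-\phi(L)t}(Y^n_t\wedge L)$ is a supermartingale. Hence

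$$
Y_s\ge e^{-\phi(L)(t-s)}E_s[Y_t\wedge L],\qquad 0\le s\le t\le T,\quad L>0.\tag{4.5}
$$

We first observe that no growth condition can replace the regularity of $\xi$.

**Example 4.3.** Choose $t_j\uparrow T$ with $t_j<T$ and $\phi(j2^j)(T-t_j)\le1$. Let $O_j\subset\mathbb R$ be a periodic open set of density $2^{-j}$. If its period is small enough, then

$$2^{-j-1}\le P(x+W_T-W_{t_j}\in O_j)\le2^{-j+1}\quad\text{for all }x.$$

The terminal condition $\xi:=\sum_jj2^j1_{O_j}(W_T)$ belongs to $L^r$ for every $r\in(0,1)$, and so it is finite. Yet (4.5) with $L=j2^j$ gives $Y_{t_j}\ge j/(2e)$. Thus $Y_{T-}=\infty$ almost surely.

Our last result shows that both growth conditions in Theorem 4.2 are exact.

**Theorem 4.4.** *Let $g=-\psi$ with $\psi$ of type (Osg).*

*(a) The following are equivalent:*

- *$Y_{T-}=\xi$ whenever $\xi$ is regular with respect to a continuous semimartingale with bounded characteristics;*
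- *$Y_{T-}=\xi$ for $\xi=\infty1_{\{W_T\ge0\}}$;*
- *$\psi$ satisfies (4.2).*

*(b) The following are equivalent:*

- *$Y_{T-}=\xi$ whenever $\xi$ is regular with respect to a semimartingale with bounded characteristics;*
- *$Y_{T-}=\xi$ for $\xi=\infty1_{\{N_T\ge1\}}$;*
- *$\psi$ satisfies (4.3).*

*Proof.* The two particular terminal conditions are regular with respect to $W$ and $N$. By Theorem 4.2, it suffices to show that $Y_{T-}=\infty$ almost surely for them when the corresponding integral diverges.

*The Brownian case:* Put

$$L_j:=\exp(2^j),\qquad\delta_j:=\frac{2^{j-1}}{\phi(L_{j+1})},\qquad\varepsilon_j:=\tfrac12(2^j\delta_j)^{1/2}.$$

Since $\phi$ is nondecreasing,

$$
\delta_j\le\int_{L_j}^{L_{j+1}}\frac{dy}{\psi(y)},\qquad\varepsilon_j\ge\frac18\int_{L_{j+1}}^{L_{j+2}}\frac{dy}{\sqrt{y\psi(y)}}.
$$

Hence $\sum\delta_j<\infty$ and $\sum\varepsilon_j=\infty$.

For large $j$, a Brownian increment over a time $\delta_j$ exceeds $\varepsilon_j$ with probability at least $L_j^{-1/2}$. Also $e^{-\phi(L_{j+1})\delta_j}=L_j^{-1/2}$ and $L_{j+1}=L_j^2$. By (4.5), for such $j$ and all $x\in\mathbb R$ and $t\in[\delta_j,T]$,

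$$
Y_t\ge L_{j+1}\text{ on }\{W_t\ge x\}\quad\Longrightarrow\quad Y_{t-\delta_j}\ge L_j\text{ on }\{W_{t-\delta_j}\ge x-\varepsilon_j\}.
$$

Fix a large $j$ and put $t_j^J:=T-\sum_{i=j}^{J-1}\delta_i$. Starting from $Y_T\ge L_J$ on $\{W_T\ge0\}$ and iterating, we obtain

$$Y_{t_j^J}\ge L_j\quad\text{on }\Big\{W_{t_j^J}\ge-\sum_{i=j}^{J-1}\varepsilon_i\Big\}.$$

Almost surely, these events occur for all large $J$. Right continuity of $Y$ gives $Y_{t_j}\ge L_j$ at $t_j:=T-\sum_{i\ge j}\delta_i$. Hence $Y_{T-}=\infty$.

*The Poisson case:* We extend the example of [5] to general $\psi$. The submartingale $Y^n$ takes values in $[0,n]$, where $\psi$ is Lipschitz, so it is the unique such solution of (2.2). Therefore

$$Y^n_t=\Theta_n(T-t)1_{\{N_t\ge1\}}+u_n(T-t)1_{\{N_t=0\}},$$

where

$$
\Theta_n'=-\psi(\Theta_n),\quad\Theta_n(0)=n,\qquad u_n'=\Theta_n-u_n-\psi(u_n),\quad u_n(0)=0.
$$

Suppose that $u:=\sup_nu_n$ is bounded by $k$ on some interval $(0,s]$. Integrating the second equation gives

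$$\int_0^s\Theta_n\le k+s(k+\psi(k)).$$

Since $\Theta_n\uparrow\Theta$, it follows that $\int_0^s\Theta<\infty$, which is (4.3). Thus, when (4.3) fails, $u$ is unbounded near $0$. As $Y_{T-}$ exists, it is infinite on $\{N_T=0\}$. It is infinite on the complement because $Y_{T-}\ge\xi$. ∎

For instance, $\psi(y)=y\log^a(1+y)$ with $a>1$ gives a finite minimal supersolution on $[0,T)$ for every terminal condition. Continuity for all regular Brownian functionals holds exactly when $a>2$.

## A Auxiliary Properties of the Minimal Supersolution

*Proof of Lemma 2.2.* Under (Osg), the function $y_t:=\Theta(T-t)$ solves $\dot y=\psi(y)$ and tends to infinity at $T$. For $\tau\le t<T$ put $D_t:=\psi(y_\tau)/\psi(y_t)$, which tends to $0$ at $T$. Its rate is $\beta=\psi'(y)$ almost everywhere, so

$$\frac{d}{dt}(Dy)=D\big(\psi(y)-\beta y\big)=-D\psi^*(\beta).$$

Hence $\int_\tau^TD_s\psi^*(\beta_s)\,ds\le y_\tau=\pi(\tau)$.

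Under (Pow), put $D_t:=((T-t)/(T-\tau))^p$ for $t\ge\tau$. Then $\beta_t=p/(T-t)$ and $D_t\psi_t^*(\beta_t)=\eta_t(T-\tau)^{-p}$.

In both cases, deterministic times $\tau$ give (Fin). ∎

*Proof of Proposition 2.3.* We have $H''=\rho H'$ and $F''=-\rho F'$. The quadratic variation of the continuous martingale part of $Y^n$ dominates $|Z^n|^2dt$. The jump terms in Itô's formula are nonnegative for the convex function $H$ and nonpositive for the concave function $F$. This gives (2.4) and, by (Dom),

$$dH(Y^n)\succeq H'(Y^n)\big(\psi(Y^n)-\gamma\big)\,dt.$$

Convexity gives $H(y)\le yH'(y)$. Since $H'\le1$ and $\psi$ is convex with $\psi(0)=0$, we obtain $\psi(H(y))\le H'(y)\psi(y)$. This proves (2.3).

Fix $k$. By (2.4), (2.1) and (Loc), $dF(Y^n\wedge k)\preceq R\kappa^k\,dt$. Thus the processes

$$F(Y^n_t\wedge k)+R\,E_t\int_t^T\kappa^k_s\,ds$$

form an increasing sequence of nonnegative càdlàg supermartingales, dominated by a martingale. The supremum of such a sequence is again a càdlàg supermartingale, see [7, Theorem VI.18]. Hence $Y\wedge k$ is càdlàg for every $k$, and so $Y$ is càdlàg with values in $[0,\infty]$.

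The supermartingale inequality reads

$$F(Y_t\wedge k)\ge E_t\Big[F(\xi\wedge k)-R\int_t^T\kappa^k_s\,ds\Big].$$

Letting $t\uparrow T$ and then $k\to\infty$ gives $Y_{T-}\ge\xi$. ∎
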